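\documentclass{amsart}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[New converse bounds for the doubly dirty channel]
{New Converse Bounds for the Doubly Dirty Multiple-Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let two transmitters with powers $P_1\le P_2$ share a Gaussian channel
with unit noise, and let each of them know one of two strong additive
interferences. Philosof, Zamir, Erez and Khisti \cite{PZEK} showed that
the sum capacity $C(P_1,P_2)$ is at most $\frac12\log(1+P_1)$, and that
lattice strategies attain this bound when
\begin{equation*}
P_1P_2\ge(1+P_1)^2 .
\end{equation*}
They left open whether it can be attained for other powers. We prove
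that it cannot, at any signal-to-noise ratio. We also find an explicit
new upper bound. For equal powers it determines the capacity to within
$1/20$ of a bit, and it gives
\begin{equation*}
C(P,P)\le\bigl(1-1/\sqrt2\,\bigr)P ,
\end{equation*}
which narrows the gap between the known bounds at low power from
$3.34$ dB to about $1$ dB. The exact capacity in the remaining range is
not determined here.
\end{abstract}

\maketitle

\section{Introduction}

The doubly dirty multiple-access channel of block length $n$ has the
output
\begin{equation}\label{channel}
Y^{\circ}=X_1+X_2+S^{\circ}_1+S^{\circ}_2+Z\in\R^n ,
\end{equation}
where $S_1^\circ$, $S_2^\circ$ and $Z$ are independent centered white
Gaussian vectors with variances $Q_1$, $Q_2$ and $1$ per coordinate.
Transmitter $i$ has a uniformly distributed message $W_i$, knows the
whole vector $S_i^\circ$, and sends
\begin{equation*}
X_i=f_i(W_i,S_i^\circ,\Omega),\qquad \E|X_i|^2\le nP_i .
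\end{equation*}
Here $\Omega$ is a source of randomness shared by all three terminals,
and $W_1$, $W_2$, $\Omega$, $S_1^\circ$, $S_2^\circ$, $Z$ are
independent. The receiver sees $Y^\circ$ and $\Omega$. The sum capacity
is the supremum of the total rates at which both messages can be
recovered with error probability tending to zero as $n\to\infty$.
Logarithms are natural, so rates are in nats unless bits are mentioned.

The sum capacity is nonincreasing in $Q_1$ and $Q_2$, because the
terminals can simulate additional interference with $\Omega$. We write
$C(P_1,P_2)$ for its limit as $Q_1,Q_2\to\infty$, and we assume
throughout that $0<P_1\le P_2$.

For a single transmitter, Costa \cite{Cos} proved that known
interference costs nothing, and Erez, Shamai and Zamir \cite{ESZ}
obtained the same conclusion with lattices. The channel \eqref{channel}
was studied by Philosof, Zamir, Erez and Khisti \cite{PZEK}, who proved
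that
\begin{equation}\label{outer}
C(P_1,P_2)\le\tfrac12\log(1+P_1),
\end{equation}
with equality if
\begin{equation}\label{imb}
P_1P_2\ge(1+P_1)^2 .
\end{equation}
In the remaining, nearly balanced, case their lattice strategies give
only
\begin{equation}\label{inner}
C(P_1,P_2)\ge\frac12\log
\frac{P_1+P_2+1}{2+(\sqrt{P_1}-\sqrt{P_2})^2},
\end{equation}
and whatever follows from this by time sharing. For equal powers the
result is $C(P,P)\ge L(P)$, where
\begin{equation}\label{Ldef}
L(P):=\begin{cases}
\lambda P,& 0\le P\le P^*,\\
\frac12\log\bigl(P+\frac12\bigr),& P\ge P^* .
\end{cases}
\end{equation}
Here $P^*=1.6555\ldots$ is the point at which the tangent to
$\frac12\log(P+\frac12)$ passes through the origin, and
$\lambda=1/(2P^*+1)=0.23196\ldots$\,. The bounds \eqref{outer} and
\eqref{Ldef} differ by up to $0.167$ bit, and their slopes at $P=0$
differ by $3.34$ dB. The binary analogue of \eqref{channel} was solved
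in \cite{PZ}, and Wang \cite{W} found the capacity for finite $Q_1$ and
$Q_2$ to within a constant gap. See \cite{Z} for further background. To
our knowledge, no published upper bound for $C(P_1,P_2)$ improves on
\eqref{outer}.

Our first theorem decides, for every pair of powers, whether
\eqref{outer} is tight.

\begin{theorem}\label{thm1}
We have $C(P_1,P_2)=\frac12\log(1+P_1)$ if and only if
$P_1P_2\ge(1+P_1)^2$.
\end{theorem}

Our second theorem is quantitative. For $x>0$, let $v=v(x)$ be the
unique solution in $(0,1)$ of
\begin{equation}\label{vdef}
(1-v)e^{v}=(1+x)^2e^{-2x}.
\end{equation}
Then $v(x)$ increases from $0$ to $1$, so we may define a function $B$
on $(0,\infty)$ by
\begin{equation}\label{Bdef}
B(p):=\tfrac12\log(1+x),\qquad\text{where}\quad p=x+\tfrac12v(x).
\end{equation}

\begin{theorem}\label{thm2}
For all $P_1$ and $P_2$,
\begin{equation}\label{main}
C(P_1,P_2)\le B\Bigl(\frac{P_1+P_2}{2}\Bigr).
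\end{equation}
In particular,
\begin{align}
C(P,P)&\le\bigl(1-1/\sqrt2\,\bigr)P &&(P>0),\label{slope}\\
C(P,P)&<L(P)+\tfrac1{20}\log2 &&(P>0),\label{gap}\\
C(P,P)&\le L(P)+\tfrac18(2P+1)e^{1-2P} &&(P\ge P^*).\label{high}
\end{align}
\end{theorem}

If $v$ is replaced by $0$ in \eqref{Bdef}, then $B(p)$ becomes
$\frac12\log(1+p)$. If it is replaced by $1$, then $B(p)$ becomes the
lattice rate $\frac12\log(p+\frac12)$. By \eqref{Ldef} and
\eqref{slope},
\begin{equation*}
0.2319\,P\le C(P,P)\le0.2929\,P\qquad(0<P\le P^*).
\end{equation*}
Thus, at low rates, every scheme needs at least $2.32$ dB more power
than \eqref{outer} would allow, and lattice strategies are within
$1.02$ dB of optimal.

Both theorems rest on the identity \eqref{identity}, which displays the
terms that are lost in \eqref{outer}. One of them measures what the
output reveals about the signal of the other transmitter. To estimate
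it, we combine that signal with a part of the channel noise, taken with
the \emph{opposite} sign. In the proof of Theorem \ref{thm2} the unknown
entropies then cancel between the two transmitters. What remains is a
differential inequality, which we integrate along a path on which the
inputs shrink and the noise grows. Differentiating entropy along such a
path is a method that goes back to Stam \cite{S}. The proof of Theorem
\ref{thm1} uses an approximate, entropic form of the Kac--Bernstein
characterization of Gaussian vectors \cite{K}; the exact form was used
for converse theorems by Geng and Nair \cite{GN}.

Section 2 collects the facts about entropy that we need. In Section 3 we
put an arbitrary code into a convenient form (Lemma \ref{reduce}), prove
the identity (Lemma \ref{basic}), and derive the differential inequality
(Lemma \ref{diff}). Theorems \ref{thm1} and \ref{thm2} are proved in
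Sections 4 and 5.

\section{Entropy and Fisher Information}

All differential entropies $h$ and mutual informations $I$ are divided
by the block length $n$. For square integrable random vectors
$A,A'\in\R^n$ we put
\begin{equation*}
\langle A,A'\rangle:=\frac1n\,\E[A\cdot A'],\qquad
\|A\|^2:=\langle A,A\rangle,\qquad g(t):=\tfrac12\log(2\pi e\,t).
\end{equation*}
The letters $Z$, $N$, $N'$, $N''$ denote standard Gaussian vectors, so
that $h(\sqrt t\,N)=g(t)$.

Gaussian vectors maximize entropy for a given second moment. Hence, for
any random variable $V$ and any function $\phi$,
\begin{equation}\label{maxent}
h(A\mid V)\le g\bigl(\|A-\phi(V)\|^2\bigr).
\end{equation}
We use the entropy power inequality in Lieb's form \cite{L,DCT}. If $A$
and $A'$ are conditionally independent given $M$, have finite
conditional entropies, and $a^2+b^2=1$, then
\begin{equation}\label{epi}
h(aA+bA'\mid M)\ge a^2h(A\mid M)+b^2h(A'\mid M).
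\end{equation}

Now let $Y=H\xi+\sqrt s\,Z$, where $H$ is a matrix, $s>0$, $\xi$ is
square integrable, and $Z$ is independent of $(\xi,M)$. The score $\rho$
is the gradient of the logarithm of the conditional density of $Y$ given
$M$, evaluated at $Y$. It is a function of $(Y,M)$, and
\begin{equation}\label{score}
\rho=-\frac1{\sqrt s}\,\E[Z\mid Y,M],\qquad J:=\|\rho\|^2\le\frac1s .
\end{equation}
Suppose that $\sqrt s\,Z=\alpha N+\beta N'$, where $N$ and $N'$ are
independent of each other and of $(\xi,M)$. Then \eqref{score} gives
\begin{equation}\label{corr}
\langle N,\rho\rangle=-\alpha J,\qquad \langle N',\rho\rangle=-\beta J .
\end{equation}
The Fisher information $J$ is nonincreasing in $s$ \cite{S,DCT}. De
Bruijn's identity \cite{S} and the gradient formula of Palomar and
Verd\'u \cite{PV}, written in terms of the score, state that
\begin{equation}\label{deriv}
\frac{\partial}{\partial s}h(Y\mid M)=\frac J2,\qquad
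\nabla_H\,h(Y\mid M)=-\frac1n\,\E[\rho\,\xi^{T}] .
\end{equation}
These derivatives are continuous in $(H,s)$, since the joint law of
$(M,\xi,Y)$ is continuous in total variation and $\xi$ is square
integrable.

\section{Three Lemmas}

The first lemma chooses a scale at which the inputs carry almost no
information about the interference. The choice is made by the familiar
device of applying the pigeonhole principle to the chain rule.

\begin{lemma}\label{reduce}
For every integer $m\ge2$ there are a block length $n$, a number
$q\ge m^2$, a random variable $M$, and random vectors
$\widehat S_i,S_i,X_i\in\R^n$, $i=1,2$, with the following properties.
\begin{enumerate}
\item The variables $M$, $\widehat S_1$, $S_1-\widehat S_1$,
$\widehat S_2$, $S_2-\widehat S_2$ are independent. The vectors
$\widehat S_i$ and $S_i-\widehat S_i$ are centered white Gaussian, with
variances $q-q/m$ and $q/m$.
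\item The vector $X_i$ is a function of $(M,S_i)$, with
$\E[X_i\mid M]=0$ and $\|X_i\|^2\le P_i$.
\item If $N$ and $Z$ are independent of all these variables, then, as
$m\to\infty$,
\begin{gather}
I\bigl(\widehat S_i;\,X_i+m^{-1/2}N\bigm|M\bigr)=o(1),\label{coarse}\\
C(P_1,P_2)\le g(2q)-h(S_1+S_2+X_1+X_2+Z\mid M)+o(1).\label{rate}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Q_1=Q_2=m^{m+1}$. By Fano's inequality, there is a code for
\eqref{channel} with
\begin{equation}\label{fano}
I(W_1,W_2;Y^\circ\mid\Omega)\ge C(P_1,P_2)-1/m .
\end{equation}
Write $S_i^\circ=G_{i,0}+\dots+G_{i,m}$, where the $G_{i,r}$ are
independent centered white Gaussian vectors and $G_{i,0}+\dots+G_{i,l}$
has variance $m^{l+1}$ for $0\le l\le m$. Let $\Gamma_l$ consist of
$\Omega$ and all $G_{1,r},G_{2,r}$ with $r>l$, and let
$M_l=(W_1,W_2,\Gamma_l)$. By the chain rule and \eqref{maxent},
\begin{equation*}
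\sum_{i=1}^2\sum_{l=1}^m
I\bigl(G_{1,l},G_{2,l};\,X_i+m^{-1/2}N\bigm|M_l\bigr)
\le\log(1+mP_2).
\end{equation*}
Choose $l$ for which the two terms add up to at most
$m^{-1}\log(1+mP_2)$, and set
\begin{equation*}
M=M_l,\qquad q=m^{l+1},\qquad \widehat S_i=G_{i,l},\qquad
S_i=G_{i,0}+\dots+G_{i,l}.
\end{equation*}
Then (1) and \eqref{coarse} hold, and $X_i$ is a function of $(M,S_i)$.

Put $Y=S_1+S_2+X_1+X_2+Z$. The difference $Y^\circ-Y$ is a function of
$\Gamma_l$, and $\Gamma_l$ is independent of the messages. Therefore
\begin{equation*}
I(W_1,W_2;Y^\circ\mid\Omega)\le I(W_1,W_2;Y\mid\Gamma_l)
\le g(\|Y\|^2)-h(Y\mid M).
\end{equation*}
Since $\|Y\|\le\sqrt{2q}+O(1)$, this and \eqref{fano} give \eqref{rate}.
Finally, replace $X_i$ by $X_i-\E[X_i\mid M]$. This does not increase
$\|X_i\|$, and it changes neither \eqref{coarse} nor \eqref{rate}.
\end{proof}

We fix these variables for each $m$. From now on $o(1)$ refers to
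$m\to\infty$. For positive $\tau_1$, $\tau_2$ and $s$, define
\begin{equation}\label{Ddef}
Y:=S_1+S_2+\tau_1X_1+\tau_2X_2+\sqrt s\,Z,\qquad
D(\tau_1,\tau_2,s):=g(2q)-h(Y\mid M).
\end{equation}
Let $\rho$ and $J$ be the score and the Fisher information of $Y$ given
$M$, and let $k_i:=\langle X_i,\rho\rangle$. By \eqref{score} and
\eqref{deriv},
\begin{equation}\label{Dder}
\frac{\partial D}{\partial\tau_i}=k_i,\qquad
\frac{\partial D}{\partial s}=-\frac J2,\qquad
|k_i|\le\sqrt{P_i/s}.
\end{equation}
In this notation \eqref{rate} reads
\begin{equation}\label{CD}
C(P_1,P_2)\le D(1,1,1)+o(1).
\end{equation}

\begin{lemma}\label{basic}
Let $\{i,j\}=\{1,2\}$. Write $\sqrt s\,Z=\alpha N+\beta N'$, where $N$
and $N'$ are independent, $\alpha>0$, $\beta\ge0$ and
$\alpha^2+\beta^2=s$. For $\gamma>0$, put
\begin{equation*}
T:=\tau_iX_i+\alpha N,\qquad T':=\tau_jX_j-\gamma N'.
\end{equation*}
Then
\begin{equation}\label{basicineq}
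D(\tau_1,\tau_2,s)\le h(T\mid M)-g(\alpha^2)-I(T,T';Y\mid M)+o(1),
\end{equation}
uniformly for $\tau_1,\tau_2,s,\alpha,\gamma$ in compact subsets of
$(0,\infty)$.
\end{lemma}

\begin{proof}
Let $V=(\widehat S_j,S_j,N')$. Given $M$, the variable $V$ is
independent of $(S_i,T)$, and it determines both $T'$ and $Y-S_i-T$.
Since $X_i$ is a function of $(M,S_i)$, it follows that
\begin{equation*}
h(Y\mid T,V,M)=h(S_i\mid T,M)=g(q)+g(\alpha^2)-h(T\mid M).
\end{equation*}
By the chain rule,
\begin{equation*}
h(Y\mid M)=I(T,T';Y\mid M)+I(V;Y\mid T,T',M)+h(Y\mid T,V,M).
\end{equation*}
Combining these two equations with \eqref{Ddef}, we obtain the identity
\begin{align}
D(\tau_1,\tau_2,s)={}&h(T\mid M)-g(\alpha^2)-I(T,T';Y\mid M)\notag\\
&-\bigl\{I(V;Y\mid T,T',M)-\tfrac12\log2\bigr\}.\label{identity}
\end{align}
It remains to show that the expression in braces is at least $-o(1)$.
Given $M$, the vector $T$ is independent of $(\widehat S_j,T')$. Hence,
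by \eqref{maxent},
\begin{align*}
I(V;Y\mid T,T',M)&\ge I(\widehat S_j;Y\mid T,T',M)\\
&\ge g(q-q/m)-I(\widehat S_j;T'\mid M)
-g\bigl(\|\widehat S_j-\tfrac12Y\|^2\bigr).
\end{align*}
For large $m$ we have $\gamma/\tau_j\ge m^{-1/2}$. Then
$I(\widehat S_j;T'\mid M)=o(1)$, by \eqref{coarse} and the data
processing inequality. Moreover,
\begin{equation*}
\|\widehat S_j-\tfrac12Y\|\le\tfrac12\|S_j-S_i\|+\|S_j-\widehat S_j\|+O(1)
=(1+o(1))\sqrt{q/2}.
\end{equation*}
Thus $I(V;Y\mid T,T',M)\ge\frac12\log2-o(1)$, as required.
\end{proof}

If we take $i=1$ and $\beta=0$ in \eqref{basicineq} and discard the
mutual information, we find that
\begin{equation}\label{single}
D(\tau_1,\tau_2,s)\le\tfrac12\log\bigl(1+\tau_1^2P_1/s\bigr)+o(1).
\end{equation}
By \eqref{CD}, this contains the bound \eqref{outer} of \cite{PZEK}. The
next lemma makes use of the discarded term.

\begin{lemma}\label{diff}
Let $\tau_1=\tau_2=\tau$ and $p=\tau^2(P_1+P_2)/(2s)$. For every $c>0$,
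\begin{equation}\label{diffineq}
c(1+c)\,\tau(k_1+k_2)+\tfrac12(1-c^2)\,sJ
\le1+(1+c^2)p-e^{2D(\tau,\tau,s)}+o(1),
\end{equation}
uniformly for $\tau,s,c$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{basic} with
\begin{equation*}
\alpha^2=\frac{s}{1+c^2},\qquad\beta=c\alpha,\qquad\gamma=\alpha .
\end{equation*}
Put $\eta_r:=h(\tau X_r+\alpha N\mid M)$ for $r=1,2$. Then
$h(T\mid M)=\eta_i$. Since $-N'$ has the same law as $N$, we also have
$h(T'\mid M)=\eta_j$. Let
\begin{equation*}
U:=\frac{(1+c)T'-(1-c)T}{\sqrt{2(1+c^2)}},\qquad
\theta:=\frac{(1+c)^2}{2(1+c^2)},\qquad
\mu:=\frac{\alpha^2(1+c)}{2}\sqrt{2(1+c^2)},
\end{equation*}
and let $d_i:=\|U-\mu\rho\|^2$. The vectors $T$ and $T'$ are
conditionally independent given $M$. So, by \eqref{epi} and
\eqref{maxent},
\begin{equation*}
I(T,T';Y\mid M)\ge h(U\mid M)-h(U\mid Y,M)
\ge\theta\eta_j+(1-\theta)\eta_i-g(d_i).
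\end{equation*}
Substituting this in \eqref{basicineq}, we get
\begin{equation*}
D\le\theta(\eta_i-\eta_j)+\tfrac12\log(d_i/\alpha^2)+o(1).
\end{equation*}
We average this inequality over the two choices of $(i,j)$. The
entropies $\eta_1$ and $\eta_2$ cancel, and the concavity of the
logarithm gives
\begin{equation}\label{avg}
D\le\frac12\log\frac{d_1+d_2}{2\alpha^2}+o(1).
\end{equation}

Next we compute $d_i$. By Lemma \ref{reduce},
$\langle T,T'\rangle=0$, and so
\begin{equation*}
\|U\|^2\le\alpha^2+\tau^2\bigl(\theta P_j+(1-\theta)P_i\bigr).
\end{equation*}
By \eqref{corr}, $\langle T,\rho\rangle=\tau k_i-\alpha^2J$ and
$\langle T',\rho\rangle=\tau k_j+c\alpha^2J$. Therefore
\begin{align*}
2\mu\langle U,\rho\rangle
&=\alpha^2(1+c)\bigl\{(1+c)\tau k_j-(1-c)\tau k_i+sJ\bigr\},\\
\mu^2\|\rho\|^2&=\tfrac12\alpha^2(1+c)^2\,sJ .
\end{align*}
Adding over the two choices of $(i,j)$, we arrive at
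\begin{equation}\label{dsum}
\frac{d_1+d_2}{2\alpha^2}\le
1+(1+c^2)p-c(1+c)\,\tau(k_1+k_2)-\tfrac12(1-c^2)\,sJ .
\end{equation}
The right side of \eqref{dsum} is bounded independently of $m$, by
\eqref{score} and \eqref{Dder}. Hence \eqref{diffineq} follows from
\eqref{avg} and \eqref{dsum}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The sufficiency of \eqref{imb} is the result of \cite{PZEK} quoted in the
introduction. For the necessity, write $P=P_1$ and suppose that
$C(P,P_2)=\frac12\log(1+P)$. By \eqref{CD},
\begin{equation}\label{tight}
D(1,1,1)\ge\tfrac12\log(1+P)-o(1).
\end{equation}
In this section $Y$, $\rho$, $J$ and $k_1$ are taken at
$\tau_1=\tau_2=s=1$.

We first show that $X_1-PZ$ is almost a function of $(Y,M)$. The
function $s\mapsto D(1,1,s)$ is convex, because Fisher information is
nonincreasing in $s$. Thus, by \eqref{Dder}, \eqref{single} and
\eqref{tight}, for each fixed $s>0$,
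\begin{equation*}
-\tfrac12(s-1)J\le D(1,1,s)-D(1,1,1)
\le\frac12\log\frac{1+P/s}{1+P}+o(1).
\end{equation*}
We let $m\to\infty$, and then let $s\to1$ from each side. It follows
that
\begin{equation}\label{Jlim}
J=\frac{P}{1+P}+o(1).
\end{equation}
Now apply Lemma \ref{basic} with $i=1$, $\alpha=\gamma=1$ and $\beta=0$.
The vector $T$ is then $T_0:=X_1+Z$, and \eqref{basicineq} and
\eqref{tight} give
\begin{equation}\label{post}
h(T_0\mid Y,M)\ge g(1+P)-o(1).
\end{equation}
Since $h(T_0\mid Y,M)\le h(T_0\mid M)\le g(1+P)$, we deduce that
\begin{equation}\label{indep}
h(T_0\mid M)=g(1+P)-o(1),\qquad I(T_0;Y\mid M)=o(1).
\end{equation}
Let $\kappa:=\langle T_0,\rho\rangle=k_1-J$. As $J\le1$, we have
$\|T_0-\kappa\rho\|^2\le1+P-\kappa^2$. By \eqref{maxent} and
\eqref{post}, this forces $\kappa=o(1)$. Together with \eqref{Jlim}, this
yields
\begin{align}
\|X_1-PZ-(1+P)\rho\|^2
&\le P+P^2-2(1+P)(k_1+PJ)+(1+P)^2J\notag\\
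&=o(1).\label{linear}
\end{align}

Next we show that $X_1$ looks Gaussian at every noise level. For $t>0$,
put
\begin{equation*}
\delta_m(t):=g(P+t)-h(X_1+\sqrt t\,N\mid M),\qquad
\delta(t):=\limsup_{m\to\infty}\delta_m(t).
\end{equation*}
Then $0\le\delta_m(t)\le\frac12\log(1+P/t)$, and $\delta(1)=0$ by
\eqref{indep}. Apply \eqref{epi} to $(X_1+\sqrt t\,N)/\sqrt{P+t}$ and an
independent standard Gaussian vector, with $a^2=(P+t)/(P+t')$. We find
that
\begin{equation}\label{contract}
\delta(t')\le\frac{P+t}{P+t'}\,\delta(t)\qquad(0<t<t').
\end{equation}
Fix $\eps>0$ and let $G:=X_1-PZ+\sqrt\eps\,N''$, where $N''$ is
independent of everything else. By \eqref{maxent} and \eqref{linear},
\begin{equation*}
I(T_0;G\mid Y,M)\le h(G\mid Y,M)-g(\eps)\le o(1).
\end{equation*}
Hence, by \eqref{indep},
\begin{equation}\label{TG}
I(T_0;G\mid M)\le I(T_0;Y\mid M)+I(T_0;G\mid Y,M)=o(1).
\end{equation}
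The vector $T_0-G=(1+P)Z-\sqrt\eps\,N''$ is Gaussian with variance
$\sigma^2:=(1+P)^2+\eps$. Also
\begin{equation*}
T_0-\frac{1+P}{\sigma^2}(T_0-G)=X_1+Z',
\end{equation*}
where $Z'$ is white Gaussian with variance $t:=\eps/\sigma^2$, and
$Z'$, $T_0-G$ and $(X_1,M)$ are independent. The linear map
$(T_0,G)\mapsto(X_1+Z',\,T_0-G)$ preserves volume. Consequently,
\begin{equation*}
h(X_1+Z'\mid M)+g(\sigma^2)=h(T_0\mid M)+h(G\mid M)-I(T_0;G\mid M).
\end{equation*}
Since $(P+t)\sigma^2=(1+P)(P+P^2+\eps)$, this may be written as
\begin{equation*}
\delta_m(t)=\delta_m(1)+\delta_m(P^2+\eps)+I(T_0;G\mid M).
\end{equation*}
Note that $t<P^2+\eps$. By \eqref{TG} and \eqref{contract}, we conclude
that
\begin{equation*}
\delta(t)\le\delta(P^2+\eps)\le\frac{P+t}{P+P^2+\eps}\,\delta(t),
\end{equation*}
and therefore $\delta(t)=0$. Since $t\to0$ as $\eps\to0$, another use of
\eqref{contract} shows that
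\begin{equation}\label{gauss}
h(X_1+\sqrt t\,N\mid M)=g(P+t)-o(1)\qquad\text{for every fixed }t>0.
\end{equation}

Finally, we turn to the second transmitter. Fix $0<\alpha<1$, let
$\beta=\sqrt{1-\alpha^2}$, and apply Lemma \ref{basic} with $i=2$, $j=1$
and $\gamma=P\beta$. Then
\begin{equation*}
T=X_2+\alpha N,\qquad T'=X_1-P\beta N'=(X_1-PZ)+P\alpha N .
\end{equation*}
By \eqref{gauss}, $h(T'\mid M)=g(P+P^2\beta^2)-o(1)$. By \eqref{maxent}
and \eqref{linear}, $h(T'\mid Y,M)\le g(P^2\alpha^2)+o(1)$. Thus
\begin{equation*}
I(T,T';Y\mid M)\ge I(T';Y\mid M)
\ge\frac12\log\frac{1+P\beta^2}{P\alpha^2}-o(1).
\end{equation*}
We also have $h(T\mid M)\le g(P_2+\alpha^2)$. Using these two estimates
and \eqref{tight} in \eqref{basicineq}, and letting $m\to\infty$, we
obtain
\begin{equation*}
1+P\le\frac{P(P_2+\alpha^2)}{1+P\beta^2}.
\end{equation*}
As $\alpha\to0$ this becomes $(1+P)^2\le PP_2$, which is \eqref{imb}.
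\qed

\section{Proof of Theorem \ref{thm2}}

We begin with some properties of $B$. Let $x$, $v$ and $p$ be related by
\eqref{vdef} and \eqref{Bdef}, and put
\begin{equation*}
c=c(p):=\frac{v}{2p}=\frac{v/x}{2+v/x},\qquad\text{so that}\qquad
e^{2B(p)}-1=x=(1-c)p .
\end{equation*}
Logarithmic differentiation of \eqref{vdef} gives
\begin{equation*}
\frac{dv}{dx}=\frac{2x(1-v)}{v(1+x)},\qquad
\frac{dp}{dx}=\frac{x+v}{v(1+x)} .
\end{equation*}
Therefore
\begin{equation}\label{Bprime}
B'(p)=\frac{v}{2(x+v)}=\frac{c}{1+c},
\end{equation}
and so
\begin{equation}\label{ode}
(1+c)^2p\,B'(p)=c(1+c)p=1+(1+c^2)p-e^{2B(p)} .
\end{equation}
Taking logarithms, we can also write \eqref{vdef} as
\begin{equation*}
v^2\int_0^1\frac{u\,du}{1-uv}=2x^2\int_0^1\frac{u\,du}{1+ux}.
\end{equation*}
Hence $v/x$ decreases strictly from $\sqrt2$ to $0$ as $x$ increases,
and $c$ decreases strictly from $\sqrt2-1$ to $0$. By \eqref{Bprime},
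$B$ is concave, with
\begin{equation}\label{Bzero}
B(0+)=0,\qquad B'(0+)=1-1/\sqrt2 .
\end{equation}

To prove \eqref{main}, let $P=(P_1+P_2)/2$ and fix $0<p_0<P$. For
$p_0\le p\le P$, define
\begin{equation*}
\tau(p):=\exp\Bigl(-\int_p^P\frac{c(r)}{1+c(r)}\,\frac{dr}{r}\Bigr),
\qquad s(p):=\frac{P\tau(p)^2}{p},
\end{equation*}
and $\Delta(p):=D(\tau(p),\tau(p),s(p))$. This path does not depend on
$m$. Along it $\tau^2P/s=p$, and it ends at $\tau(P)=s(P)=1$. Moreover,
\begin{equation*}
\frac{p\,\tau'}{\tau}=\frac{c}{1+c},\qquad
\frac{p\,s'}{s}=-\frac{1-c}{1+c}.
\end{equation*}
By \eqref{Dder}, the left side of \eqref{diffineq}, with $c=c(p)$, is
equal to $(1+c)^2p\,\Delta'(p)$. Subtracting \eqref{ode} from
\eqref{diffineq}, we find that
\begin{equation*}
(1+c)^2p\,\bigl(\Delta'(p)-B'(p)\bigr)\le e^{2B(p)}-e^{2\Delta(p)}+o(1),
\end{equation*}
uniformly on $[p_0,P]$. Thus $(\Delta-B)'\le o(1)$ wherever
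$\Delta\ge B$. It follows from this and \eqref{single} that
\begin{equation*}
\Delta(P)-B(P)\le\max\{0,\Delta(p_0)-B(p_0)\}+o(1)\le\tfrac12p_0+o(1).
\end{equation*}
By \eqref{CD}, $C(P_1,P_2)\le\Delta(P)+o(1)$. Letting $m\to\infty$ and
then $p_0\to0$, we obtain \eqref{main}.

The inequality \eqref{slope} is immediate from \eqref{main},
\eqref{Bzero} and the concavity of $B$.

Now let $p\ge P^*$. By \eqref{Ldef} and \eqref{Bdef},
\begin{equation}\label{BL}
B(p)-L(p)=\frac12\log\Bigl(1+\frac{1-v}{2p+1}\Bigr).
\end{equation}
The right side of \eqref{vdef} decreases in $x$, and $x>p-\frac12>0$.
Hence
\begin{equation*}
1-v\le(1+x)^2e^{-2x}\le\bigl(p+\tfrac12\bigr)^2e^{1-2p},
\end{equation*}
and \eqref{high} follows from \eqref{main} and \eqref{BL}.

It remains to prove \eqref{gap}. By \eqref{BL}, $B-L$ decreases on
$[P^*,\infty)$. So it is enough to bound the maximum of the concave
function $B(p)-\lambda p$. By \eqref{Bprime}, the maximum occurs where
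$c=1/(2P^*)$, that is, where
\begin{equation*}
\frac vx=\frac{2}{2P^*-1}<0.866 .
\end{equation*}
Since
\begin{equation*}
-\log(1-0.61)-0.61<0.332<0.338<2(0.7-\log1.7),
\end{equation*}
equation \eqref{vdef} shows that $v(0.7)>0.61$. Thus $v/x>0.871$ at
$x=0.7$, and the maximum occurs at some $x>0.7$. At that point
$p=x/(1-c)$ and $\lambda/(1-c)>0.332$. The function
$\frac12\log(1+x)-0.332\,x$ decreases for $x\ge0.7$, so that
\begin{equation*}
B(p)-\lambda p<\tfrac12\log1.7-0.332\cdot0.7<0.033<\tfrac1{20}\log2 .
\end{equation*}
This proves \eqref{gap}. \qed

\section{Concluding Remarks}

Theorem \ref{thm1} settles when \eqref{outer} is tight, but our results
do not give the value of $C(P_1,P_2)$ in the nearly balanced case. The
lattice rate $\frac12\log(p+\frac12)$ satisfies \eqref{Bprime} and
\eqref{ode} with $c=1/(2p)$, so it solves the same differential equation
as $B$. The two functions differ only in their initial values. In view
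of this and of \eqref{high}, we expect that
\begin{equation*}
C(P,P)=L(P)\qquad\text{for all }P>0,
\end{equation*}
but we have not proved it.

Our proof of Theorem \ref{thm1} gives no explicit value for the loss
when $P_1P_2$ is slightly less than $(1+P_1)^2$. It would be interesting
to have a version of Lemma \ref{diff} that treats the two transmitters
unequally and stays close to \eqref{inner} in the whole nearly balanced
range.

\end{document}
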